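\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A fractional Cahn--Hilliard cross-diffusion system]{A short existence proof for a fractional \\ Cahn--Hilliard cross-diffusion system \\ in lymphangiogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of J\"ungel and Li on global weak solutions to a spectral-fractional Cahn--Hilliard cross-diffusion system for a fiber phase and a solute. Their three nested approximations are replaced by one Faedo--Galerkin scheme, in which the volume fraction is the logistic function of a finite eigenfunction expansion and the concentration is the positive part of another one. The pointwise constraints then hold by construction. Neither the logarithmic potential nor the diffusion coefficients are truncated, no artificial diffusion is added, and only one limit is taken. The argument also covers four space dimensions, with a modified space for the time derivative of the concentration.
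\end{abstract}

\keywords{Cahn--Hilliard equation; cross diffusion; spectral-fractional Laplacian; entropy variables; Faedo--Galerkin method; weak solutions.}

\subjclass[2020]{35D30, 35K65, 35K67, 35R11, 92C37.}

\maketitle


\section{Introduction}

Roose and Fowler \cite{RoFo08} proposed to describe the early formation of lymphatic networks as phase separation in a collagen gel that carries a solute. A variant of their model with a decreasing free energy is due to J\"ungel and Wang \cite{JuWa24}. J\"ungel and Li constructed global weak solutions, first for a local interface energy \cite{JuLi25} and then for a fractional one \cite{JuLi24}. Both constructions use three approximation parameters, which are removed one after the other. In this paper, we prove the theorem of \cite{JuLi24}, with the same hypotheses and conclusions, by a single passage to the limit in a system of ordinary differential equations.

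\subsection{Model equations}

Let $\Omega\subset\R^d$ be a bounded domain with exterior unit normal $\nu$. We write $A=(-\Delta)^s_\Omega$ for the spectral power of the Neumann Laplacian (see Section \ref{sec.fract}). The volume fraction $\phi$ of the fibers, the concentration $c$ of the solute, and the chemical potential $\mu$ obey
\begin{align}
  \pa_t\phi &= \diver\big(M(\phi)(\na\mu - c\na\pa_cf(\phi,c))\big), \label{m1} \\
  \pa_tc &= -\diver\big(cM(\phi)(\na\mu - c\na\pa_c f(\phi,c))\big)
  + \diver\big(ce^{-\phi}\na\pa_c f(\phi,c)\big), \label{m2} \\
  \mu &= A\phi+\pa_\phi f(\phi,c) \label{m3}
\end{align}
in $\Omega_T=\Omega\times(0,T)$, together with
\begin{equation}\label{bc}
  \phi(0)=\phi_0,\quad c(0)=c_0\quad\mbox{in }\Omega,\qquad
  \na\phi\cdot\nu = c\na c\cdot\nu = \na\mu\cdot\nu = 0\quad\mbox{on }\pa\Omega.
\end{equation}
Here $M$ is the mobility, and the energy density is
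\begin{equation*}
  f(\phi,c) = F(\phi) + \frac{c^2}{2} + (\phi+c)(1-\phi), \qquad
  F(\phi) = \phi\log\phi+(1-\phi)\log(1-\phi)+\log 2.
\end{equation*}
Thus $0\le F\le\log 2$, $\pa_\phi f=F'(\phi)+1-2\phi-c$, and $\pa_cf=c+1-\phi$.

\subsection{Key ideas}

In terms of the vector fields $J=\na\mu-c\na\pa_cf$ and $K=\sqrt{c}\na\pa_cf$, smooth solutions satisfy
\begin{equation}\label{1.E}
  \frac{d}{dt}\int_\Omega\bigg(\frac12|A^{1/2}\phi|^2+f(\phi,c)\bigg)dx
  + \int_\Omega\big(M(\phi)|J|^2+e^{-\phi}|K|^2\big)dx = 0.
\end{equation}
This identity relies on $0<\phi<1$ and $c\ge0$. A standard Galerkin approximation preserves neither constraint, which is the reason for the additional approximation levels in \cite{JuLi24}.

We expand two auxiliary functions $z$ and $y$ instead of $\phi$ and $c$. Let $P_N$ be the projection onto the Galerkin space $X_N$, let $\sigma=(F')^{-1}$ be the logistic function, and set
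\begin{equation*}
  \phi=\sigma(z),\quad c=y^+,\quad
  u=P_N\phi+\frac{z}{N},\quad v=P_Nc+\frac{y}{N}\qquad\mbox{for }z,y\in X_N,
\end{equation*}
where $y^+=\max\{y,0\}$. The pair $(\phi,c)$ satisfies the constraints and enters the coefficients. The pair $(u,v)$ lies in $X_N^2$ and enters the time derivatives, the fractional Laplacian, and the nonconvex term $(\phi+c)(1-\phi)$ of the energy. The terms $z/N$ and $y/N$ only serve to make $(z,y)\mapsto(u,v)$ a bijection. The resulting scheme satisfies an exact analog of \eqref{1.E}.

The singular term $F'(\phi)=z$ is now an element of $X_N$. Since $P_N$ commutes with $A$,
\begin{equation*}
  \int_\Omega zAu\,dx = \int_\Omega\sigma(z)Az\,dx+\frac1N\int_\Omega zAz\,dx\ge0.
\end{equation*}
The sign comes from an inequality of Stroock--Varopoulos type, applied to the smooth function $\sigma$ rather than to the singular function $F'$. Therefore, an $L^2$ bound for $Au+z$ controls both summands. In the limit, the monotonicity of $\sigma$ preserves the relation $\phi=\sigma(z)$, which yields $0<\phi<1$ and $z=F'(\phi)$ at the same time.

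\subsection{Main result}

We use the solution concept of \cite{JuLi24}. A bar denotes the mean value over $\Omega$.

\begin{definition}[Weak solution]\label{def}
A pair $(\phi,c)$ with $0<\phi<1$ and $c\ge0$ a.e.\ in $\Omega_T$ is a {\em weak solution} to \eqref{m1}--\eqref{bc} if, with $\mu$ given by \eqref{m3} a.e.\ in $\Omega_T$ and with
\begin{equation}\label{1.JK}
  K=\tfrac23\na c^{3/2}-\sqrt{c}\na\phi,\qquad J=\na\mu-\sqrt{c}K,
\end{equation}
it has the regularity
\begin{align*}
  &\phi\in L^\infty(0,T;D(A^{1/2}))\cap L^2(0,T;D(A)),\quad
  \mu\in L^2(0,T;W^{1,4/3}(\Omega)), \\
  &c\in L^\infty(0,T;L^2(\Omega)),\quad
  c^{3/2}\in L^{4/3}(0,T;W^{1,4/3}(\Omega)),\quad M(\phi)J,\ K\in L^2(\Omega_T), \\
  &\pa_t\phi\in L^2(0,T;H^1(\Omega)'),\quad
  \pa_tc\in L^{3/2}(0,T;W^{1,9}(\Omega)'),
\end{align*}
it satisfies $\phi(0)=\phi_0$ in $L^2(\Omega)$ and $c(0)=c_0$ in $H^1(\Omega)'$, and
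\begin{align}
  \int_0^T\langle\pa_t\phi,\psi_1\rangle dt
  &= -\int_{\Omega_T}M(\phi)J\cdot\na\psi_1\,dxdt, \label{1.w1} \\
  \int_0^T\langle\pa_tc,\psi_2\rangle dt
  &= \int_{\Omega_T}\big(cM(\phi)J-\sqrt{c}e^{-\phi}K\big)\cdot\na\psi_2\,dxdt \label{1.w2}
\end{align}
for all $\psi_1\in L^2(0,T;H^1(\Omega))$ and $\psi_2\in L^3(0,T;W^{1,9}(\Omega))$.
\end{definition}

Formula \eqref{1.JK} spells out the meaning of $\sqrt{c}\na\pa_cf$ and $\na\mu-c\na\pa_cf$ when only $c^{3/2}$ is known to have a gradient. We also verify that $\sqrt{c}K=\frac12\na c^2-c\na\phi$ in the sense of distributions, which is the form in which $c\na\pa_cf$ is identified in \cite{JuLi24}.

\begin{theorem}[J\"ungel and Li \cite{JuLi24}]\label{main}
Let $d\le3$, $1/2\le s<1$, $T>0$, and let the bounded domain $\Omega\subset\R^d$ have a smooth boundary. Suppose that $M\in C^0(\R)$ and $\gamma\le M\le1/\gamma$ for some $\gamma>0$. Then \eqref{m1}--\eqref{bc} has a weak solution for all initial data such that
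\begin{equation*}
  \phi_0\in D(A^{1/2}),\quad 0\le\phi_0\le1,\quad 0<\overline{\phi}_0<1,\qquad
  c_0\in L^2(\Omega),\quad c_0\ge0.
\end{equation*}
\end{theorem}

The proof uses only textbook results: the theorems of Banach, Peano, Arzel\`a--Ascoli, and Rellich, the Sobolev and Poincar\'e inequalities, and the spectral and regularity theory of the Neumann Laplacian. It also gives the extension to $d=4$ that was expected in \cite{JuLi24}; see Remark \ref{rem.d4}.

\subsection{State of the art}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{JuLi24}. From that work we take the strategy for the a priori bounds: the identity \eqref{1.E}, the $L^{4/3}$ estimates for $\na\mu$ and $\na c^{3/2}$, the use of a sign condition to bound $A\phi$, and the interpolation that gives the integrability of $\pa_tc$. Scalar fractional Cahn--Hilliard equations with singular potentials were analyzed in \cite{ABG15,CGS19,GGG23}, and Lemma \ref{lem.pos} below is a finite-dimensional version of \cite[Lemma A.1]{GGG23}. The control of the mean of the singular term by mass conservation goes back to \cite{KNP95,MiZe04}.

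Enforcing pointwise bounds by the entropy variable $z=F'(\phi)$ is the principle of the boundedness-by-entropy method \cite{BDPS10,Jue15}, which was applied to a Cahn--Hilliard cross-diffusion system in \cite{EMP21}. Galerkin schemes in entropy variables were studied in \cite{BPS22,Egg19}. Carrying two approximations of one unknown, one in the Galerkin space and one obeying the bounds, is a feature of the proximal Galerkin method \cite{KeSu23}. A change of variables made invertible by a small linear term appears in \cite{BHJ24}. In the limit, we use Minty's monotonicity argument \cite{Min62} and a compactness argument in the spirit of \cite{CJL14,RoSa03}. Our contribution is a scheme that combines these devices in such a way that all estimates hold already at the Galerkin level. No result of the cited papers is assumed.

\medskip
Section \ref{sec.fract} contains two lemmas on eigenfunction expansions. The scheme is solved and estimated in Section \ref{sec.approx}, and Theorem \ref{main} is proved in Section \ref{sec.limit}.


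\section{The spectral-fractional Laplacian}\label{sec.fract}

We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Let $(e_k)_{k\ge0}\subset C^\infty(\overline\Omega)$ be an orthonormal basis of $L^2(\Omega)$ of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty$. It is also an orthogonal basis of $H^1(\Omega)$, and $e_0$ is constant. For $\alpha>0$,
\begin{equation*}
  A^\alpha u=\sum_{k\ge1}\lambda_k^{\alpha s}(u,e_k)e_k,
\end{equation*}
and $D(A^\alpha)$ is the Hilbert space of those $u\in L^2(\Omega)$ for which the series converges in $L^2(\Omega)$, equipped with the graph norm. Let $P_N$ be the orthogonal projection of $L^2(\Omega)$ onto $X_N=\operatorname{span}\{e_0,\ldots,e_N\}$. The operator $A$ is symmetric and maps $X_N$ into itself, and $\overline{Au}=0$. Since $s\ge1/2$, we have $\lambda_k\le1+\lambda_k^{2s}$ and hence
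\begin{equation}\label{2.H1}
  \|\na u\|_2^2\le\|u\|_2^2+\|Au\|_2^2\quad\mbox{for }u\in D(A).
\end{equation}

\begin{lemma}[Positivity]\label{lem.pos}
If $g\in C^1(\R)$ is nondecreasing and $z\in X_N$, then $(g(z),Az)\ge0$.
\end{lemma}

\begin{proof}
Let $G'=g$, and let $z_\tau=\sum_{k=0}^Ne^{-\lambda_k\tau}(z,e_k)e_k$ be the Neumann heat flow of $z$. Then $\frac{d}{d\tau}\int_\Omega G(z_\tau)dx=-\int_\Omega g'(z_\tau)|\na z_\tau|^2dx\le0$. As $G$ is convex,
\begin{equation*}
  (g(z),z-z_\tau)\ge\int_\Omega\big(G(z)-G(z_\tau)\big)dx\ge0\quad\mbox{for }\tau>0.
\end{equation*}
By scaling, $\int_0^\infty(1-e^{-\lambda\tau})\tau^{-1-s}d\tau=C_s\lambda^s$ for $\lambda\ge0$, where $0<C_s<\infty$. Thus $C_sAz=\int_0^\infty(z-z_\tau)\tau^{-1-s}d\tau$, and the claim follows.
\end{proof}

\begin{lemma}[Density]\label{lem.dense}
For $d\le4$ and $1\le p<\infty$, the space $\bigcup_NX_N$ is dense in $W^{1,p}(\Omega)$.
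\end{lemma}

\begin{proof}
It suffices to approximate $\psi\in C^\infty(\overline\Omega)$. Let $\rho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\pa\Omega)$ near $\pa\Omega$. The functions $\psi-\rho e^{-\rho/\eta}\na\rho\cdot\na\psi$ have zero normal derivative and tend to $\psi$ in $W^{1,p}(\Omega)$ as $\eta\to0^+$, by dominated convergence. So we may assume that $\na\psi\cdot\nu=0$. Then $(1-\Delta)P_N\psi=P_N(1-\Delta)\psi\to(1-\Delta)\psi$ in $H^1(\Omega)$, and elliptic regularity gives $P_N\psi\to\psi$ in $H^3(\Omega)\hookrightarrow W^{1,p}(\Omega)$.
\end{proof}


\section{Approximate solutions}\label{sec.approx}

From now on, the hypotheses of Theorem \ref{main} hold, $N\ge24^2$, and $\eps:=1/N$. Constants $C$ do not depend on $N$ or $t$. The inverse of $F':(0,1)\to\R$ is $\sigma(r)=1/(1+e^{-r})$. It satisfies $0<\sigma'\le1$ and, for $r\in\R$ and $m\in[0,1]$,
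\begin{equation}\label{3.sigma}
  r(\sigma(r)-m) = r(\mathbf{1}_{\{r>0\}}-m)-\frac{|r|}{1+e^{|r|}}
  \ge\min\{m,1-m\}|r|-1.
\end{equation}

\subsection{Faedo--Galerkin method}

Given $u_N,v_N\in X_N$, we define $z_N,y_N\in X_N$ by
\begin{equation}\label{3.uv}
  u_N=P_N\sigma(z_N)+\eps z_N,\qquad v_N=P_N(y_N^+)+\eps y_N.
\end{equation}
To see that this is possible, let $S:X_N\to X_N$ be either of the maps on the right-hand sides. Since $\sigma$ and $r\mapsto r^+$ are nondecreasing with Lipschitz constant at most one,
\begin{equation*}
  (S(a)-S(b),a-b)\ge\eps\|a-b\|_2^2,\qquad \|S(a)-S(b)\|_2\le2\|a-b\|_2.
\end{equation*}
Hence $a\mapsto a-\frac{\eps}{4}(S(a)-h)$ is a contraction for every $h\in X_N$. So $S$ is bijective, and $S^{-1}$ is Lipschitz continuous by the first inequality. We set
\begin{equation}\label{3.def}
\begin{aligned}
  \phi_N&=\sigma(z_N), & c_N&=y_N^+, \\
  \mu_N&=Au_N+z_N+1-2u_N-v_N,\qquad & w_N&=y_N+1-u_N, \\
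  J_N&=\na\mu_N-c_N\na w_N, & K_N&=\sqrt{c_N}\na w_N.
\end{aligned}
\end{equation}
Then $0<\phi_N<1$, $c_N\ge0$, and $\mu_N,w_N\in X_N$. As $r\mapsto(r^+)^{3/2}$ is continuously differentiable, we have the analog of \eqref{1.JK},
\begin{equation}\label{3.JK}
  K_N=\tfrac23\na c_N^{3/2}-\sqrt{c_N}\na u_N,\qquad J_N=\na\mu_N-\sqrt{c_N}K_N.
\end{equation}

The approximate problem is to find $u_N(t),v_N(t)\in X_N$ such that $u_N(0)=P_N\phi_0$, $v_N(0)=P_Nc_0$, and, for all $\psi\in X_N$,
\begin{align}
  (\pa_tu_N,\psi)&=-\big(M(\phi_N)J_N,\na\psi\big), \label{3.g1} \\
  (\pa_tv_N,\psi)&=\big(c_NM(\phi_N)J_N-\sqrt{c_N}e^{-\phi_N}K_N,\na\psi\big). \label{3.g2}
\end{align}
The right-hand sides are continuous functions of $(u_N,v_N)\in X_N^2$. Peano's theorem gives a $C^1$ solution on a maximal interval $[0,T_N)$, and $T_N=\infty$ if this solution is bounded. The choice $\psi=1$ in \eqref{3.g1} shows that $\overline{u}_N(t)=\overline{\phi}_0$.

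\begin{lemma}[Approximate energy equality]\label{lem.energy}
Let $Q_N=\|c_N\|_2^2+\eps\|y_N\|_2^2+\eps\|z_N\|_2^2$ and
\begin{equation*}
  E_N=\frac12\|A^{1/2}u_N\|_2^2+\int_\Omega F(\phi_N)dx+\frac12Q_N+(u_N+v_N,1-u_N).
\end{equation*}
Then, for $0\le t<T_N$,
\begin{equation}\label{3.E}
  E_N(t)+\int_0^t\int_\Omega\big(M(\phi_N)|J_N|^2+e^{-\phi_N}|K_N|^2\big)dxd\tau=E_N(0).
\end{equation}
\end{lemma}

In the proofs of this section, we omit the index $N$ from the unknowns.

\begin{proof}
The functions $z$ and $y$ are locally Lipschitz continuous in time with values in $X_N\subset C^1(\overline\Omega)$. Hence $E$ is locally Lipschitz continuous, and the chain rule applies a.e. Using $F'(\phi)=z$, $c\pa_tc=y\pa_tc$, and $z,y\in X_N$, we find that
\begin{equation*}
  \frac{d}{dt}\bigg(\int_\Omega F(\phi)dx+\frac12Q\bigg)
  =\big(z,\pa_t(\phi+\eps z)\big)+\big(y,\pa_t(c+\eps y)\big)
  =(z,\pa_tu)+(y,\pa_tv).
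\end{equation*}
The other two terms of $E$ have the derivative $(Au+1-2u-v,\pa_tu)+(1-u,\pa_tv)$. Therefore, by \eqref{3.g1} with $\psi=\mu$ and \eqref{3.g2} with $\psi=w$,
\begin{equation*}
  \frac{dE}{dt}=(\mu,\pa_tu)+(w,\pa_tv)
  =-\big(M(\phi)J,\na\mu-c\na w\big)-\big(e^{-\phi}K,\sqrt{c}\na w\big).
\end{equation*}
Integration in time gives \eqref{3.E}.
\end{proof}

\subsection{Uniform estimates in $N$}

\begin{lemma}[Energy estimates]\label{lem.est}
We have $T_N=\infty$ and
\begin{align}
  \sup_{t\ge0}\big(\|u_N\|_{D(A^{1/2})}+\|v_N\|_2+\|c_N\|_2
  +\sqrt\eps\|y_N\|_2+\sqrt\eps\|z_N\|_2\big)&\le C, \label{3.sup} \\
  \|J_N\|_{L^2(\Omega_T)}+\|K_N\|_{L^2(\Omega_T)}&\le C. \label{3.diss}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{3.uv} and $0<\phi<1$,
\begin{equation}\label{3.uvQ}
  \max\{\|u\|_2,\|1-u\|_2\}\le|\Omega|^{1/2}+\sqrt{\eps Q},\qquad \|v\|_2\le2\sqrt{Q}.
\end{equation}
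Since $\sqrt\eps\le1/24$, it follows that
\begin{equation*}
  |(u+v,1-u)|\le\big(|\Omega|^{1/2}+3\sqrt{Q}\big)\big(|\Omega|^{1/2}+\tfrac{1}{24}\sqrt{Q}\big)
  \le\tfrac14Q+C.
\end{equation*}
As $F$ is bounded, we obtain
\begin{equation}\label{3.coerc}
  \tfrac12\|A^{1/2}u\|_2^2+\tfrac14Q-C\le E\le\tfrac12\|A^{1/2}u\|_2^2+Q+C.
\end{equation}
At $t=0$, we test the two equations in \eqref{3.uv} with $z$ and $y$, respectively. Inequality \eqref{3.sigma} with $m=\phi_0(x)$ and the sign of $c_0$ give
\begin{align*}
  \eps\|z\|_2^2&=(z,\phi_0-\sigma(z))\le|\Omega|, \\
  \|c\|_2^2+\eps\|y\|_2^2&=(y,c_0)\le(c,c_0)\le\tfrac12\|c\|_2^2+\tfrac12\|c_0\|_2^2.
\end{align*}
Thus $Q(0)\le C$. Moreover, $\|A^{1/2}u(0)\|_2\le\|A^{1/2}\phi_0\|_2$, so that $E(0)\le C$. Now \eqref{3.E}, \eqref{3.uvQ}, \eqref{3.coerc}, $M\ge\gamma$, and $e^{-\phi}\ge e^{-1}$ yield both estimates on $[0,T_N)$. In particular, $(u,v)$ is bounded and $T_N=\infty$.
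\end{proof}

\begin{lemma}[Estimates for $u_N$, $z_N$, $\mu_N$, and $c_N$]\label{lem.key}
It holds that
\begin{equation*}
  \|u_N\|_{L^2(0,T;D(A))}+\|z_N\|_{L^2(\Omega_T)}
  +\|\mu_N\|_{L^2(0,T;W^{1,4/3}(\Omega))}
  +\|c_N^{3/2}\|_{L^2(0,T;W^{1,4/3}(\Omega))}\le C.
\end{equation*}
\end{lemma}

\begin{proof}
The function $R=1+\|J\|_2+\|K\|_2$ is bounded in $L^2(0,T)$ by \eqref{3.diss}. We fix $t$ and estimate each of the four spatial norms by $CR$, using \eqref{3.sup} throughout. By \eqref{3.JK},
\begin{equation}\label{3.namu}
  \|\na\mu\|_{4/3}\le C\|J\|_2+\|\sqrt{c}\|_4\|K\|_2\le CR.
\end{equation}
The Sobolev--Poincar\'e inequality then gives $\|\mu-\overline\mu\|_2\le CR$, since $d\le4$. Subtracting the mean value from the definition of $\mu$, we infer that $\|Au+z-\overline{z}\|_2\le CR$. Because $\overline{Au}=0$ and $Az\in X_N$, Lemma \ref{lem.pos} shows that
\begin{equation*}
  (Au,z-\overline{z})=(u,Az)=(\sigma(z),Az)+\eps(z,Az)\ge0.
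\end{equation*}
Consequently,
\begin{equation}\label{3.Au}
  \|Au\|_2^2+\|z-\overline{z}\|_2^2\le\|Au+z-\overline{z}\|_2^2\le CR^2.
\end{equation}
To bound $\overline{z}$, we apply \eqref{3.sigma} with $m=\overline{\phi}_0=\overline{u}\in(0,1)$:
\begin{equation*}
  \min\{m,1-m\}\|z\|_1-|\Omega|\le(z,\sigma(z)+\eps z-m)=(z,u-m)=(z-\overline{z},u)\le CR.
\end{equation*}
Hence $\|z\|_2\le CR$. The definition of $\mu$ now gives $\|\mu\|_2\le CR$, and with \eqref{3.namu} we have $\|\mu\|_{W^{1,4/3}(\Omega)}\le CR$. Finally, $\|c^{3/2}\|_{4/3}=\|c\|_2^{3/2}\le C$, while \eqref{3.JK}, \eqref{2.H1}, and \eqref{3.Au} imply that
\begin{equation*}
  \tfrac23\|\na c^{3/2}\|_{4/3}\le C\|K\|_2+\|\sqrt{c}\|_4\|\na u\|_2\le CR. \qedhere
\end{equation*}
\end{proof}


\section{The limit $N\to\infty$}\label{sec.limit}

\subsection{Compactness}

We pass to subsequences without changing the notation. By Lemma \ref{lem.est}, the fluxes in \eqref{3.g1}--\eqref{3.g2} are bounded in $L^2(0,T;L^1(\Omega))$. Since $\na e_k$ is bounded, the coefficients $(u_N,e_k)$ and $(v_N,e_k)$ are bounded in $H^1(0,T)$ for each fixed $k$. By the Arzel\`a--Ascoli theorem and a diagonal argument, each of them converges uniformly on $[0,T]$. According to \eqref{3.uv} and \eqref{3.sup}, they differ from $(\phi_N,e_k)$ and $(c_N,e_k)$, respectively, by at most $C\sqrt\eps$ when $N\ge k$. All four functions are bounded in $L^2(\Omega)$ uniformly in $t$. Hence there are bounded, weakly continuous functions $\phi,c:[0,T]\to L^2(\Omega)$ such that
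\begin{equation}\label{4.t}
  u_N(t),\ \phi_N(t)\rightharpoonup\phi(t),\quad v_N(t),\ c_N(t)\rightharpoonup c(t)
  \quad\mbox{weakly in }L^2(\Omega)\mbox{ for every }t\in[0,T].
\end{equation}
By dominated convergence, these limits also hold weakly in $L^2(\Omega_T)$. Clearly, $c\ge0$, $\phi(0)=\phi_0$, and $c(0)=c_0$. Moreover, $c\in C^0([0,T];H^1(\Omega)')$, because $L^2(\Omega)$ embeds compactly into $H^1(\Omega)'$. The tail estimate $\|u_N-P_ku_N\|_2^2\le C\lambda_{k+1}^{-s}$, which follows from \eqref{3.sup}, shows that
\begin{equation}\label{4.u}
  u_N\to\phi\quad\mbox{strongly in }C^0([0,T];L^2(\Omega)).
\end{equation}
By Lemmas \ref{lem.est} and \ref{lem.key}, we have $\phi\in L^\infty(0,T;D(A^{1/2}))$, and there exist $\mu$, $z$, $J$, and $K$ such that
\begin{equation}\label{4.weak}
\begin{aligned}
  u_N\rightharpoonup\phi&\quad\mbox{weakly in }L^2(0,T;D(A))\hookrightarrow L^2(0,T;H^1(\Omega)), \\
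  \mu_N\rightharpoonup\mu&\quad\mbox{weakly in }L^2(0,T;W^{1,4/3}(\Omega)), \\
  (z_N,J_N,K_N)\rightharpoonup(z,J,K)&\quad\mbox{weakly in }L^2(\Omega_T).
\end{aligned}
\end{equation}

\begin{lemma}[Strong convergence of $\phi_N$]\label{lem.phi}
We have $\phi_N\to\phi$ strongly in $L^2(\Omega_T)$. Furthermore, $0<\phi<1$ and $z=F'(\phi)$ a.e.\ in $\Omega_T$.
\end{lemma}

\begin{proof}
By \eqref{3.uv}, $(\phi_N,z_N)\le(u_N,z_N)$. Since $0<\sigma'\le1$,
\begin{align*}
  \|\phi_N-\sigma(z)\|_{L^2(\Omega_T)}^2
  &\le\int_{\Omega_T}(\sigma(z_N)-\sigma(z))(z_N-z)dxdt \\
  &\le\int_{\Omega_T}\big(u_Nz_N-\phi_Nz-\sigma(z)(z_N-z)\big)dxdt.
\end{align*}
By \eqref{4.t}--\eqref{4.weak}, the right-hand side tends to $\int_{\Omega_T}(\phi z-\phi z)dxdt=0$. Thus $\phi_N\to\sigma(z)$ strongly, and $\phi=\sigma(z)$. As $z$ is finite a.e., the remaining claims follow.
\end{proof}

\begin{lemma}[Strong convergence of $c_N$]\label{lem.c}
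We have $c_N\to c$ strongly in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
Set $a_N(t)=\|c_N(t)-c(t)\|_2^2$ and $b_N(t)=1+\|c_N(t)^{3/2}\|_{W^{1,4/3}(\Omega)}$. Then $a_N\le C$, and $(b_N)$ is bounded in $L^2(0,T)$ by Lemma \ref{lem.key}.

We claim that $a_N(t)/b_N(t)\to0$ for every $t$. Otherwise, for some $t$, the quotient stays above a positive constant along a subsequence. Then $b_N(t)$ is bounded along it, and by Rellich's theorem, a further subsequence of $c_N(t)^{3/2}$ converges in $L^{4/3}(\Omega)$. Because $|\alpha-\beta|^2\le|\alpha^{3/2}-\beta^{3/2}|^{4/3}$ for $\alpha,\beta\ge0$, the corresponding functions $c_N(t)$ converge strongly in $L^2(\Omega)$. Their limit is $c(t)$ by \eqref{4.t}. So $a_N(t)\to0$ along this subsequence, which is a contradiction.

Since $a_N/b_N\le C$, dominated convergence gives
\begin{equation*}
  \int_0^Ta_Ndt\le\|a_N/b_N\|_{L^2(0,T)}\|b_N\|_{L^2(0,T)}\to0. \qedhere
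\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemmas \ref{lem.phi} and \ref{lem.c}, we may assume that $\phi_N\to\phi$ and $c_N\to c$ a.e.\ in $\Omega_T$. The coefficients
\begin{equation*}
  M(\phi_N),\quad c_N,\quad \sqrt{c_N},\quad c_NM(\phi_N),\quad \sqrt{c_N}e^{-\phi_N}
\end{equation*}
then converge strongly in $L^2(\Omega_T)$ to the same expressions in $(\phi,c)$. Their products with $J_N$, $K_N$, or $\na u_N$ therefore converge weakly in $L^1(\Omega_T)$ to the products of the limits. Moreover, Lemma \ref{lem.key} and the a.e.\ convergence give $c_N^{3/2}\rightharpoonup c^{3/2}$ weakly in $L^2(0,T;W^{1,4/3}(\Omega))$.

Thus \eqref{3.JK} becomes \eqref{1.JK} in the limit. In the same way, the identity $\sqrt{c_N}K_N=\frac12\na c_N^2-c_N\na u_N$ gives $\sqrt{c}K=\frac12\na c^2-c\na\phi$ in the sense of distributions. The formula for $\mu_N$ in \eqref{3.def} is affine in $(u_N,z_N,v_N)$, so Lemma \ref{lem.phi} yields
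\begin{equation*}
  \mu=A\phi+F'(\phi)+1-2\phi-c\quad\mbox{a.e.\ in }\Omega_T,
\end{equation*}
which is \eqref{m3}. Next, we fix $\psi\in\bigcup_kX_k$, multiply \eqref{3.g1}--\eqref{3.g2} by $\theta\in C_0^\infty(0,T)$, integrate by parts in time, and let $N\to\infty$:
\begin{align}
  -\int_0^T(\phi,\psi)\theta'dt&=-\int_0^T\big(M(\phi)J,\na\psi\big)\theta\,dt, \label{4.w1} \\
  -\int_0^T(c,\psi)\theta'dt&=\int_0^T\big(cM(\phi)J-\sqrt{c}e^{-\phi}K,\na\psi\big)\theta\,dt. \label{4.w2}
\end{align}

It remains to check the integrability of the fluxes. The one in \eqref{4.w1} belongs to $L^2(\Omega_T)$. As $d\le3$, we have $W^{1,4/3}(\Omega)\hookrightarrow L^{12/5}(\Omega)$, and the regularity of $c^{3/2}$ gives
\begin{equation*}
  c\in L^3(0,T;L^{18/5}(\Omega))\cap L^\infty(0,T;L^2(\Omega))\subset L^6(0,T;L^{18/7}(\Omega)),
\end{equation*}
where the inclusion follows from $\|c\|_{18/7}^2\le\|c\|_{18/5}\|c\|_2$. By H\"older's inequality, $cJ\in L^{3/2}(0,T;L^{9/8}(\Omega))$ and $\sqrt{c}K\in L^2(0,T;L^{4/3}(\Omega))$. So the flux in \eqref{4.w2} belongs to $L^{3/2}(0,T;L^{9/8}(\Omega))$.

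By Lemma \ref{lem.dense}, equation \eqref{4.w1} extends to all $\psi\in H^1(\Omega)$ and \eqref{4.w2} to all $\psi\in W^{1,9}(\Omega)$. These equations say that the distributional time derivatives satisfy $\pa_t\phi\in L^2(0,T;H^1(\Omega)')$ and $\pa_tc\in L^{3/2}(0,T;W^{1,9}(\Omega)')$ and are given by \eqref{1.w1}--\eqref{1.w2}. The pointwise bounds, the initial conditions, and the other regularity properties in Definition \ref{def} were established above. \qed

\begin{remark}[Four space dimensions]\label{rem.d4}
The condition $d\le3$ entered only in the integrability of the flux in \eqref{4.w2}; all other steps hold for $d\le4$. If $d=4$, the embedding $W^{1,4/3}(\Omega)\hookrightarrow L^2(\Omega)$ gives $c\in L^3(\Omega_T)$, and that flux belongs to $L^{6/5}(\Omega_T)$. Hence Theorem \ref{main} remains true for $d=4$ if we require $\pa_tc\in L^{6/5}(0,T;W^{1,6}(\Omega)')$ and $\psi_2\in L^6(0,T;W^{1,6}(\Omega))$ in Definition \ref{def}.
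\end{remark}


\end{document}
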